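\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\third}{\lfloor n/3\rfloor}

\begin{document}

\title{An exact bound for disjoint triangles in randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ottcher, Parczyk, Sgueglia, and Skokan showed that $G\cup G(n,p)$ asymptotically almost surely contains $\min\{\delta(G),\third\}$ vertex-disjoint triangles when $p\ge C\log n/n$. We prove an exact form of this result. For every $m\le n/2$ and all $p$ with $np\to\infty$ and $n^2p^3\le c\log n$, every graph of minimum degree at least $m$ asymptotically almost surely yields at least as many disjoint triangles as a suitable copy of $K_{m,n-m}$, and we give a formula for this number. The range of $p$ cannot be enlarged, apart from the value of $c$.

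It follows that minimum degree $n/3$ forces a triangle factor at $p=\frac{3}{2n}(\log n-3\log\log n+\log 4+o(1))$, and that for $m\le(1/3-\eps)n$ minimum degree $m$ forces $m$ disjoint triangles if and only if $np\to\infty$. We also solve a problem of the same authors on graphs of small maximum degree. The proofs avoid the regularity lemma.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\nu(F)$ be the largest number of vertex-disjoint triangles in a graph $F$. If $\nu(F)=\lfloor v(F)/3\rfloor$, then $F$ has a \emph{triangle factor}. Lower bounds on $\nu$ are a classical topic both for dense graphs and for random graphs.

Corr\'adi and Hajnal~\cite{CH} showed that minimum degree $2n/3$ forces a triangle factor in an $n$-vertex graph. For $n/2\le\delta(G)\le 2n/3$, Dirac~\cite{Dirac} obtained the exact bound $\nu(G)\ge2\delta(G)-n$. In the binomial random graph $G(n,p)$ a triangle factor appears when $p$ has order $n^{-2/3}\log^{1/3}n$, by the theorem of Johansson, Kahn, and Vu~\cite{JKV}. Heckel, Kaufmann, M\"uller, and Pasch~\cite{HKMP} proved the corresponding hitting time result.

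The \emph{randomly perturbed graph} $G\cup G(n,p)$ of Bohman, Frieze, and Martin~\cite{BFM} lies between these two settings. When $\delta(G)\ge\alpha n$, the threshold for a triangle factor has order $n^{-2/3}$ if $0<\alpha<1/3$, by Balogh, Treglown, and Wagner~\cite{BTW}, and order $1/n$ if $1/3<\alpha<2/3$, by Han, Morris, and Treglown~\cite{HMT}. The case $\alpha=1/3$ is covered by the following analogue of Dirac's bound. We write a.a.s.\ for `with probability tending to one'.

\begin{theorem}[B\"ottcher, Parczyk, Sgueglia, and Skokan~\cite{BPSS}]\label{thm:old}
If $C$ is a sufficiently large constant and $p\ge C\log n/n$, then every $n$-vertex graph $G$ a.a.s.\ satisfies $\nu(G\cup G(n,p))\ge\min\{\delta(G),\third\}$.
\end{theorem}

This was extended to longer cycles in~\cite{BPSS2}. Antoniuk, Kam\v cev, and Reiher~\cite{AKR}, joined by Tukara in~\cite{AKRT}, settled the remaining cases for factors of larger cliques. All of these perturbed results locate $p$ only up to a constant factor. Sharp perturbed thresholds are known for Hamilton cycles in some ranges~\cite{ER,MY}, but we know of no improvement to Theorem~\ref{thm:old}.

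We determine both the right number of triangles and the right probability, by showing that $K_{m,n-m}$ is exactly extremal. For a graph $F$, let
\[
D(F)=\max\{|Y|-|N_F(Y)|\colon Y\text{ is an independent set of }F\}.
\]
In the random graphs that we consider, $D$ is a.a.s.\ very close to the number of isolated vertices (see Theorem~\ref{thm:packing}).

\begin{theorem}[Main result]\label{thm:main}
There is $c>0$ such that the following holds for $\Gamma=G(n,p)$ whenever $np\to\infty$ and $n^2p^3\le c\log n$. Let $1\le m\le n/2$ and let $G$ be an $n$-vertex graph with $\delta(G)\ge m$. Then there is a set $B$ of $n-m$ vertices such that a.a.s.
\begin{equation}\label{eq:main}
\nu(G\cup\Gamma)\ \ge\ \nu(K\cup\Gamma)\ =\ \min\left\{\Big\lfloor\frac n3\Big\rfloor,\ m+T,\ \Big\lfloor\frac{n+m+T-D}{4}\Big\rfloor\right\},
\end{equation}
where $K$ is the complete bipartite graph between $B$ and $V(G)\setminus B$, $T=\nu(\Gamma[B])$, and $D=D(\Gamma[B])$. If $m\ge n^{1-c}$, then the inequality in~\eqref{eq:main} holds without the upper bound on $p$.
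\end{theorem}

The set $B$ does not depend on $\Gamma$, so $\Gamma[B]$ is a copy of $G(n-m,p)$. The inequality can fail when $np$ is bounded and when $n^2p^3\sim2\log n$; see Section~\ref{sec:conclusion}. Our first consequence is Theorem~\ref{thm:old} with the optimal probability.

\begin{corollary}\label{cor:optimal}
Fix $\eps>0$. Let $1\le m\le n/3+o(n)$ and $k=\min\{m,\third\}$, and put
\[
r=n+m-4k\qquad\text{and}\qquad p_0=\frac{3}{2n}\log\frac{4n}{6r+\log^3n}.
\]
\begin{enumerate}[label=\upshape(\roman*)]
\item If $np\to\infty$ and $p\ge p_0+\eps/n$, then every $G$ with $\delta(G)\ge m$ a.a.s.\ satisfies $\nu(G\cup G(n,p))\ge k$.
\item If $r=o(n)$ and $p\le p_0-\eps/n$, then a.a.s.\ $\nu(K_{m,n-m}\cup G(n,p))<k$.
\item If $m\le n/3$ and $np=O(1)$, then there is $G$ with $\delta(G)\ge m$ such that $\nu(G\cup G(n,p))<k$ with probability bounded away from zero.
\end{enumerate}
\end{corollary}

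Thus for $m\le(1/3-\eps)n$ the logarithm in Theorem~\ref{thm:old} can be replaced by any function tending to infinity, but not by a constant. At $m=n/3$ we can also describe the critical window.

\begin{corollary}\label{cor:window}
Let $3\mid n$. For every $p=p(n)$, the minimum of $\PP[G\cup G(n,p)\text{ has a triangle factor}]$ over all $G$ with $\delta(G)\ge n/3$ equals
\[
\PP[G(2n/3,p)\text{ has at least as many triangles as isolated vertices}]+o(1).
\]
\end{corollary}

Theorem~\ref{thm:main} also gives sharp thresholds for more than $\delta(G)$ triangles.

\begin{corollary}\label{cor:more}
Fix $0<\eps<1$. Let $1\le m<k\le n/3$ with $k-m\to\infty$ and $k-m=o(n)$, and put
\[
p_1=\frac1{n-m}\max\left\{\big(6(k-m)\big)^{1/3},\ \log\frac{n}{n-3k+1}\right\}.
\]
If $p\ge(1+\eps)p_1$, then every $G$ with $\delta(G)\ge m$ a.a.s.\ satisfies $\nu(G\cup G(n,p))\ge k$. If $p\le(1-\eps)p_1$, then a.a.s.\ $\nu(K_{m,n-m}\cup G(n,p))<k$.
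\end{corollary}

Table~\ref{tab} shows how the threshold for a triangle factor passes from $n^{-2/3}$ to $1/n$ as the minimum degree crosses $n/3$.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|}
\hline
minimum degree & sharp threshold\\ \hline
$n/3-g$, where $g\to\infty$ and $g=o(n)$ & $(1+o(1))\frac3{2n}\max\{(6g)^{1/3},\log n\}$\\
$n/3$ & $\frac3{2n}(\log n-3\log\log n+\log4+o(1))$\\
$n/3+g$, where $0\le g=o(n)$ & $\frac3{2n}\big(\log\frac{4n}{6g+\log^3n}+o(1)\big)$\\ \hline
\end{tabular}
\medskip
\caption{Triangle factors in $G\cup G(n,p)$ when $3\mid n$.}\label{tab}
\end{table}

Finally, the obstruction in Corollary~\ref{cor:optimal}(iii) disappears when $m\to\infty$ and the maximum degree is small. The next theorem solves~\cite[Problem~9.1]{BPSS}, which asks for the case $m\ge\sqrt n$.

\begin{theorem}\label{thm:sublinear}
There is $C>0$ such that the following holds. If $m\to\infty$, $p\ge C/n$, and $G$ is an $n$-vertex graph with $\delta(G)\ge m$ and $\Delta(G)\le n/32$, then a.a.s.\ $\nu(G\cup G(n,p))\ge m$.
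\end{theorem}

\subsection*{Organisation}
Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} from three theorems. Section~\ref{sec:tools} collects tools, and Section~\ref{sec:overview} explains the strategy and states the main lemmas. The three theorems are proved in Sections~\ref{sec:extremal}--\ref{sec:packing}, the last of which also contains the proofs of the corollaries. The main lemmas and Theorem~\ref{thm:sublinear} are proved in Section~\ref{sec:aux}. Section~\ref{sec:conclusion} discusses the limits of our result.

\subsection*{Notation}
Logarithms are natural, and $a=b\pm x$ means $|a-b|\le x$. For a vertex set $Y$, we write $N(Y)$ for the set of vertices outside $Y$ with a neighbour in $Y$, and $N[Y]=Y\cup N(Y)$. A matching \emph{misses} the vertices that it does not cover. Throughout, $\Gamma=G(n,p)$ has vertex set $V=V(G)$. All statements concern arbitrary sequences indexed by $n$, so error terms are uniform in $G$. We assume that $n$ is large, and we pass to subsequences when distinguishing cases.

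\section{Three theorems and proof of the main result}\label{sec:reduction}

We take $c=1/3000$. Given $p$ with $np\to\infty$, we use the parameters
\[
\tau=\min\{np,n^{1/10}\}^{-1/300},\quad \eta=\tau^5,\quad\beta=\tau^{12},\quad\sigma=\tau^{30},\quad\xi=\sigma^4,\quad h=\lceil\xi n\rceil.
\]
Note that $\tau\to0$ and $\xi\ge n^{-1/25}$, and that
\begin{equation}\label{eq:par}
np\ge\sigma^{-10}\qquad\text{and}\qquad n^{2/3}/\xi^2=o(h).
\end{equation}

A \emph{$(t,q)$-packing} consists of $t$ triangles and $q$ edges, all vertex-disjoint. For a graph $F$ and an integer $a\ge0$, let $\varphi_a(F)$ be the largest integer $k\le n/3$ for which $F$ has a $(t,q)$-packing with
\begin{equation}\label{eq:cert}
k\le a+t\qquad\text{and}\qquad 2k\le a+2t+q.
\end{equation}
Deleting a vertex from a packing lowers each of $t$ and $2t+q$ by at most one, because a triangle leaves an edge behind. Hence
\begin{equation}\label{eq:mono}
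\varphi_a(F-v)\le\varphi_a(F)\le\varphi_{a+1}(F-v).
\end{equation}

Let $|B|=n-m$ and let $K$ be the complete bipartite graph between $B$ and $V\setminus B$. Suppose that, among $k$ disjoint triangles of $K\cup\Gamma$, exactly $t$ have three vertices in $B$ and exactly $q$ have two. Counting vertices outside $B$ gives $q+2(k-t-q)\le m$, which implies~\eqref{eq:cert} with $a=m$. Therefore
\begin{equation}\label{eq:upper}
\nu(K\cup\Gamma)\le\varphi_m(\Gamma[B])\le\min\{\third,\ m+\nu(\Gamma[B])\}.
\end{equation}

\begin{definition}
Let $\delta(G)\ge m$. A partition $(A,B)$ of $V$ is \emph{extremal} if $|A|=m\pm\beta n$, $\Delta(G[B])\le2\eta n$, every vertex of $A$ has at least $\eta n$ neighbours in $B$, and at most $\beta n$ vertices of $A$ are \emph{atypical}, meaning that they have more than $\beta n$ non-neighbours in $B$. We allow $A=\emptyset$.
\end{definition}

\begin{theorem}[Extremal Theorem]\label{thm:extremal}
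Let $np\to\infty$ and $1\le m\le n/3+3h$. Suppose that
\begin{equation}\label{eq:room}
m\ge\tau n\qquad\text{or}\qquad\text{a.a.s. }\nu(\Gamma)\le(1/3-\tau)n.
\end{equation}
If $\delta(G)\ge m$ and $(A,B)$ is an extremal partition, then a.a.s.\ $\nu(G\cup\Gamma)\ge\varphi_a(\Gamma[B])$, where $a=\max\{m,|A|\}$.
\end{theorem}

\begin{theorem}[Stability Theorem]\label{thm:stability}
Let $np\to\infty$, $1\le m\le n/3+3h$, and $\delta(G)\ge m$. Suppose that no spanning subgraph of $G$ with minimum degree at least $m$ has an extremal partition. Then there is a set $B$ of $n-m$ vertices such that a.a.s.\ $\nu(G\cup\Gamma)\ge\min\{\third,m+\nu(\Gamma[B])\}$.
\end{theorem}

\begin{theorem}[Packing Theorem]\label{thm:packing}
Let $np\to\infty$, $n^2p^3\le c\log n$, $1\le m\le n/2$, and $N=n-m$. Let $F=G(N,p)$ have $I$ isolated vertices, and put $T=\nu(F)$ and $D=D(F)$. Then a.a.s.\ $\varphi_m(F)$ equals the minimum in~\eqref{eq:main}, and $I\le D\le I+Ne^{-3Np/2}$.
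\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check~\eqref{eq:room}. If $np\le n^{1/10}$, then $\Gamma$ a.a.s.\ has $o(n)$ triangles. Otherwise $\tau=n^{-c}$, and either $m\ge\tau n$ or Lemma~\ref{lem:free} below applies.

By~\eqref{eq:upper} and Theorem~\ref{thm:packing}, it suffices to find $B$ of size $n-m$ such that a.a.s.
\begin{equation}\label{eq:goal}
\nu(G\cup\Gamma)\ge\varphi_m(\Gamma[B]),
\end{equation}
and to check that for $G=K_{m,n-m}$ we may take $B$ to be the class of size $n-m$.

Suppose that $m\le n/3+3h$. If Theorem~\ref{thm:stability} applies, then~\eqref{eq:goal} follows from~\eqref{eq:upper}. Otherwise Theorem~\ref{thm:extremal} applies to a spanning subgraph of $G$ with an extremal partition $(A',B')$. Choose $B$ of size $n-m$ with $B\subseteq B'$ or $B\supseteq B'$. Then~\eqref{eq:goal} follows from~\eqref{eq:mono}. For $K_{m,n-m}$ we use its own bipartition, which is extremal.

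If $m>n/3+3h$, we apply the previous case with $m'=\lceil n/3\rceil+2h$. By Lemma~\ref{lem:joined}(i) below, a.a.s.\ every set of $n-m'$ vertices spans a matching of $\Gamma$ of size $q\ge(n-m')/2-h$. Since $m'+q\ge2n/3$, we a.a.s.\ have $\nu(G\cup\Gamma)=\third$, and any $B$ satisfies~\eqref{eq:goal}.
\end{proof}

\section{Tools}\label{sec:tools}

We use the inequalities of Chernoff, Harris, and Janson as given in~\cite[Chapter~2]{JLR}. In particular, a binomial variable $X$ satisfies $\PP[X\ge x]\le e^{-x}$ for $x\ge7\EE[X]$. We also need the bounded differences inequality (see~\cite{McD}).

\begin{lemma}\label{lem:conc}
Let $X$ be a function of at most $n$ independent variables, or of a uniformly random permutation of at most $n$ elements. Suppose that changing one variable, or applying one transposition, changes $X$ by at most $2$. Then $X=\EE[X]\pm n^{2/3}$ with probability $1-\exp(-\Omega(n^{1/3}))$.
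\end{lemma}

For a fixed set $B$, we can generate $\Gamma[B]$ by sampling a binomial random graph on $B$ and then applying an independent uniformly random permutation $\pi$ of $B$. A subgraph is \emph{chosen before relabelling} if it is selected without knowledge of $\pi$ and then moved by $\pi$. Let $Q$ be a matching chosen in this way, with each edge $xy$ oriented from $x$ to $y$. By Lemma~\ref{lem:conc}, for any fixed family of polynomially many pairs $X,Y\subseteq B$, a.a.s.\ every pair satisfies
\begin{equation}\label{eq:randomM}
|\{xy\in Q\colon x\in X,\ y\in Y\}|=|Q|\frac{|X||Y|}{|B|^2}+O(n^{2/3}).
\end{equation}

A graph is \emph{$j$-joined} if it has an edge between any two disjoint sets of $j$ vertices. Induced subgraphs inherit this property. The probability that $\Gamma$ is not $j$-joined is at most
\begin{equation}\label{eq:joined}
\min\{4^n,n^{2j}\}\,e^{-pj^2}.
\end{equation}
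So by~\eqref{eq:par}, if $np\to\infty$ then $\Gamma$ is a.a.s.\ $h$-joined. A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching.

\begin{lemma}\label{lem:joined}
Let $F$ be $j$-joined.
\begin{enumerate}[label=\upshape(\roman*)]
\item Any $2j$ vertices span an edge. Hence a maximal matching misses fewer than $2j$ vertices.
\item Any $(\ell+2)j$ vertices span a star with $\ell$ leaves.
\item Suppose that $v(F)\ge6j$ and a maximum matching misses $\rho$ vertices. Then there is a set $Y$ with $|Y|<j$ such that $F[Y]$ has at least $|N(Y)|+\rho-1$ components, all factor-critical.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), any $j$ of the vertices together have more than $\ell j$ neighbours among the others.

For (iii), the Gallai--Edmonds theorem~\cite[Theorem~2.2.3]{Diestel} gives a set $S$ such that $F-S$ has exactly $|S|+\rho$ components, all factor-critical. By (i) we have $|S|<2j$, so $v(F-S)>4j$. The components cannot be split into two groups with at least $j$ vertices each. Hence one component contains all but fewer than $j$ vertices of $F-S$. Let $Y$ be the union of the other components, and note that $N(Y)\subseteq S$.
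\end{proof}

\begin{lemma}\label{lem:free}
If $n/2\le N\le n$ and $n^2p^3\le c\log n$, then a.a.s.\ at least $4n^{1-c}$ vertices of $G(N,p)$ lie in no triangle.
\end{lemma}

\begin{proof}
Let $\mu=\binom{N-1}2p^3\le\frac c2\log n$. By Harris's inequality, a given vertex lies in no triangle with probability at least $(1-o(1))e^{-\mu}$. By Janson's inequality, two given vertices both do so with probability at most $\exp(-2\mu+O(np^3+n^3p^5))=(1+o(1))e^{-2\mu}$. So by Chebyshev's inequality there are a.a.s.\ at least $(1-o(1))Nn^{-c/2}$ such vertices.
\end{proof}

\section{Proof overview and main lemmas}\label{sec:overview}

As in~\cite{BPSS}, we separate an extremal from a non-extremal case, and we build most triangles by matching the edges of a random matching to further vertices. An exact comparison with $K\cup\Gamma$ does not let us set aside random edges for later rounds. Instead we fix an optimal packing in $\Gamma[B]$ and exploit that its position is uniformly random. This use of symmetry follows B\"ottcher, Montgomery, Parczyk, and Person~\cite{BMPP}.

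\subsection{Extremal case}
The difficulty arises when $|A|=m-g$ with $g>0$. Then $\delta(G[B])\ge g$, and the edges of $G[B]$ must make up for the $g$ missing vertices. We use triangles with two random edges. We take disjoint stars in $\Gamma$ and look for an edge of $G$ between two leaves of each.

\begin{lemma}\label{lem:stars}
Let $G$ be an $N$-vertex graph with $\delta(G)\ge g$. Let $L_1,\dots,L_s$ be disjoint sets of $\ell\ge2$ vertices, where $\ell^2=o(N)$, and let $\pi$ be a uniformly random permutation of $V(G)$. If
\[
\mu:=\frac{s\binom\ell2g/N}{1+\big(\binom\ell2-1\big)\Delta(G)/(N-3)}\to\infty,
\]
then a.a.s.\ at least $(1-o(1))\mu$ of the sets $\pi(L_i)$ span an edge of $G$.
\end{lemma}

The new triangles destroy edges of the packing. The next lemma repairs most of this damage.

\begin{lemma}\label{lem:repair}
Let $M$ be a matching of size at least $9h$ in an $h$-joined graph $F$. There is $M'\subseteq M$ with $|M'|\ge|M|-h$ such that $U=V(M')$ has the following property. For every $S\subseteq U$ with $|S|\le|U|/2$, the graph $F[U\setminus S]$ has a matching missing at most $1+|S|/6$ of its vertices.
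\end{lemma}

\subsection{Non-extremal case}
The proof in~\cite{BPSS} covers a reduced graph with stars. We work with a fractional star tiling of $G$ itself, in the spirit of Koml\'os~\cite{Komlos}, and we obtain it from a fixed point.

\begin{lemma}\label{lem:weights}
Let $1\le m\le n/2$ and $\delta(G)\ge m$. For each $b\in V$ fix a set $N^+(b)\subseteq N_G(b)$ of size $m$, and let $N^-(a)=\{b\colon a\in N^+(b)\}$. There is $f\colon V\to[0,1]$ with $\sum_vf(v)=m$ and
\begin{equation}\label{eq:fixed}
(n-m)f(a)=\sum_{b\in N^-(a)}(1-f(b))\qquad\text{for all }a\in V.
\end{equation}
If $\sum_vf(v)(1-f(v))\le\sigma n$, then some spanning subgraph of $G$ with minimum degree at least $m$ has an extremal partition.
\end{lemma}

We put each vertex $v$ into $A$ with probability $f(v)$ and take a random matching $M$ outside $A$. Equation~\eqref{eq:fixed} makes the auxiliary graph between $A$ and $M$ an expander, up to an additive error $O(h)$. After covering $O(h)$ vertices greedily, we can apply Hall's theorem.

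\section{Proof of the Extremal Theorem}\label{sec:extremal}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Let $g=a-|A|$, so that $0\le g\le\beta n$ and $\delta(G[B])\ge g$. Let $k=\varphi_a(\Gamma[B])$. We may assume that $\Gamma$ is $h$-joined and, if $m<\tau n$, that $\nu(\Gamma[B])\le(1/3-\tau)n$.

\medskip\noindent\textbf{Choosing the packing.}
All choices in this step are made before relabelling $B$. Take a $(t,q)$-packing in $\Gamma[B]$ satisfying~\eqref{eq:cert}, with $t$ minimum and, subject to this, $q$ maximum. Let $u=|B|-3t$, so that $q\ge u/2-h$. We claim that
\begin{equation}\label{eq:u}
u\ge2a-4\beta n\qquad\text{and}\qquad u\ge\tau n.
\end{equation}
If $t=0$, the first bound follows from $u\ge n-a$ and $3a\le n+9h+3\beta n$. Suppose that $t>0$ and that the first bound fails. Drop one triangle and take a maximal matching on the $\tilde u=u+3\le2a-6h$ vertices outside the other triangles. This gives a $(t-1,\tilde q)$-packing with $3(t-1)\ge n-a-\tilde u$ and $\tilde q\ge\tilde u/2-h$. Then
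\[
a+(t-1)\ge\frac{n+2a-\tilde u}3\ge\frac n3,\qquad
a+2(t-1)+\tilde q\ge\frac{2n}3+\frac{2a-\tilde u}6-h\ge\frac{2n}3,
\]
contrary to the minimality of $t$. If $m\ge\tau n$, the second bound in~\eqref{eq:u} follows from the first. Otherwise $u\ge3\tau n-|A|\ge\tau n$.

Split the $q$ edges into matchings $M_1$ and $M_2$, each of size at least $\tau n/5$. Lemma~\ref{lem:repair} applied to $M_1$ gives a set $U$ with $|U|\ge\tau n/3$. Let $\ell=\lceil\tau^{-2}\rceil$. By Lemma~\ref{lem:joined}(ii) we can greedily choose at least $\tau n/(4\ell)$ disjoint stars with $\ell$ leaves in $\Gamma[U]$.

\medskip\noindent\textbf{Gaining triangles inside $B$.}
Now relabel. By~\eqref{eq:randomM}, a.a.s.
\begin{equation}\label{eq:M2}
\text{for each $v\in A$, the set $N_G(v)$ contains at least $\tau\eta^2n/6=\omega(\beta n)$ edges of $M_2$.}
\end{equation}
Suppose that $g>0$. Apply Lemma~\ref{lem:stars} to $G[B]$ and the leaf sets of the stars. As $\ell^2\eta\to0$, we have $\mu\ge g/(9\tau)$. So a.a.s.\ $(G\cup\Gamma)[U]$ contains $4g$ disjoint triangles, and we add them to the packing. By Lemma~\ref{lem:repair} and parity, the rest of $U$ has a matching missing at most $2g$ vertices. We use it in place of the edges of $M_1$ inside $U$, losing at most $(12g+2g)/2=7g$ edges. If $g=0$, we change nothing.

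In both cases $(G\cup\Gamma)[B]$ has a $(t',q')$-packing containing $M_2$, with $t'=t+4g$ and $q'\ge q-7g$. By~\eqref{eq:cert} and~\eqref{eq:u},
\[
k\le|A|+t',\qquad 2k\le|A|+2t'+q',\qquad q'\ge|A|-9\beta n.
\]
Let $u'=|B|-3t'\ge2q'$ and
\[
k'=\min\left\{|A|,\ \Big\lfloor\frac{|A|+q'}2\Big\rfloor,\ \Big\lfloor\frac{|A|+u'}3\Big\rfloor\right\}.
\]
Then $t'+k'\ge k$, so it remains to find $k'$ further triangles.

\medskip\noindent\textbf{Completing the triangles.}
Suppose first that $q'\ge|A|+\beta n$. We greedily assign to the vertices $v\in A$ distinct edges of the packing inside $N_G(v)$, starting with the atypical vertices. For these we use~\eqref{eq:M2}. For any other vertex at most $\beta n$ edges are unsuitable. This gives $|A|\ge k'$ triangles.

Now suppose that $q'<|A|+\beta n$. Then $|A|\ge|M_2|-\beta n\ge\tau n/6$. Put $x=|A|-k'$, so that $0\le x\le7\beta n$. The definition of $k'$ gives
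\[
|A|-2x\le q'\qquad\text{and}\qquad 2(|A|-2x)+x\le u'.
\]
Keep $|A|-2x$ of the $q'$ edges, discarding at most $15\beta n$. Choose $x$ vertices of $B$ outside the kept edges and the $t'$ triangles. Every vertex of $B$ has at least $m-2\eta n\ge|A|-3\eta n$ neighbours in $A$. So by Lemma~\ref{lem:joined}(i) we can extend these $x$ vertices to disjoint triangles using edges of $\Gamma[A]$.

Exactly $|A|-2x$ vertices of $A$ remain. Join such a vertex $v$ to a kept edge if that edge lies in $N_G(v)$. By~\eqref{eq:M2} we can match the atypical vertices greedily. What is left is a balanced bipartite graph with classes of size at least $\tau n/7$, in which each vertex has at most $6\eta n$ non-neighbours in the other class. It has a perfect matching by Hall's theorem. In total we have found $x+(|A|-2x)=k'$ triangles.
\end{proof}

\section{Proof of the Stability Theorem}\label{sec:stability}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
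Take $N^+$, $N^-$, and $f$ from Lemma~\ref{lem:weights}. By assumption $\sum_vf(v)(1-f(v))>\sigma n$, and in particular $m\ge\sigma n$. Call a vertex $a$ \emph{heavy} if $f(a)\ge\xi$. Put $w(a,b)=1/f(a)$ if $a$ is heavy and $a\in N^+(b)$, and $w(a,b)=0$ otherwise. We extend $w$ additively to sets in either argument. All implicit constants in this proof are absolute.

\medskip\noindent\textbf{Choosing the partition.}
Independently place each vertex $v$ in $A_1$, $A_2$, or $B$, with probabilities $0.1f(v)$, $0.9f(v)$, and $1-f(v)$. Let $A=A_1\cup A_2$. Apply Lemma~\ref{lem:conc}, and then move at most $n^{2/3}$ vertices between $A_2$ and $B$ so that $|A|=m$. We obtain a partition, fixed from now on, with the following properties.
\begin{enumerate}[label=\upshape(P\arabic*)]
\item $|A|=m$, $|A_2|=0.9m+O(n^{2/3})$, and all but at most $2h$ vertices of $A$ are heavy.
\item $|N^-(v)\cap B|=f(v)|B|+O(n^{2/3})$ for all $v\in V$.
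\item $w(P,b)\le|P|+h$ for $P\in\{A,A_2\}$ and all $b\in V$.
\item $\deg_G(v,A_1)=0.1\deg_G(v,A)+O(n^{2/3})$ for all $v\in V$.
\item $\sum_{v\in B}f(v)\ge\sigma n/2$ and $\sum_{v\in A}f(v)\ge0.9\sigma m$.
\end{enumerate}
Here (P2) uses~\eqref{eq:fixed}. In (P3) the expectations are at most $m$ and $0.9m$, and the errors are $O(n^{2/3}/\xi)=o(h)$. In (P5) the second expectation is $\sum_vf(v)^2\ge m^2/n\ge\sigma m$.

Call a vertex $v$ \emph{$A$-rich} if $\deg_G(v,A_1)\ge\sigma^2n/30$, and \emph{$B$-rich} if $\deg_G(v,B)\ge\sigma n/10$. By (P4), a vertex with at least $\sigma m/2$ neighbours in $A$ is $A$-rich. Hence every vertex is $A$-rich or $B$-rich.

Moreover, $B$ contains at least $\sigma n/10$ vertices of each kind. Indeed, by (P5) at least $\sigma n/4$ vertices of $B$ have $f(v)\ge\sigma/4$, and these are $B$-rich by (P2). Also, (P2) and (P5) give $e_G(A,B)\ge0.8\sigma m|B|$, so at least $0.3\sigma|B|$ vertices of $B$ have at least $\sigma m/2$ neighbours in $A$.

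\medskip\noindent\textbf{Choosing the matching.}
We may assume that $\Gamma$ is $h$-joined. Let
\[
k_0=\min\{m,\third\}\qquad\text{and}\qquad t=\min\{\nu(\Gamma[B]),\third-k_0\}.
\]
Before relabelling $B$, choose $t$ disjoint triangles in $\Gamma[B]$, a set $W\subseteq B$ of $3k_0-m$ further vertices, and a maximal matching $M$ in $\Gamma[W]$. Also orient the edges of $M$, and split $M$ into $M_1$ and $M_2$ with $|M_2|=\lceil0.9|M|\rceil$. Then $m-O(h)\le|M|\le m$. Since $k_0+t=\min\{\third,m+\nu(\Gamma[B])\}$, it suffices to find a triangle factor on the $3k_0$ vertices of $A\cup W$.

Now relabel. By~\eqref{eq:randomM}, (P2), and~\eqref{eq:par}, a.a.s.\ for $Q\in\{M,M_2\}$ and all heavy $a,a'$ we have
\begin{equation}\label{eq:moments}
w(a,V(Q))=2|Q|\pm h\qquad\text{and}\qquad\sum_{xy\in Q}w(a,x)w(a',y)=|Q|\pm h.
\end{equation}
Again by~\eqref{eq:randomM}, the following holds a.a.s.
\begin{enumerate}[label=\upshape(P\arabic*),start=6]
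\item There are $\Omega(\sigma^3n)=\omega(h)$ edges of $M_1$ inside each of the following sets: the $A$-rich vertices, the $B$-rich vertices, and $N_G(v)$ for every $B$-rich $v$.
\end{enumerate}

Let $H$ be the bipartite graph between $A$ and $M$ in which $a$ is adjacent to $xy$ if $axy$ is a triangle of $G\cup\Gamma$. The edges of $\Gamma$ between $A$ and $B$ are independent of $M$. If $S\subseteq A$ and $S'\subseteq M$ satisfy $e_G(S,V(S'))\ge4n/p$, then at least $2n/p$ pairs $(a,xy)\in S\times S'$ have $ax\in E(G)$ or $ay\in E(G)$. These pairs are edges of $H$ independently, each with probability at least $p$. There are at most $2^n$ choices of $(S,S')$, and $2^ne^{-2n}\to0$. So a.a.s.
\begin{equation}\label{eq:few}
e_H(S,S')=0\quad\text{implies}\quad e_G(S,V(S'))<4n/p.
\end{equation}
The rest of the proof is deterministic.

\begin{claim}\label{claim:expand}
Let $P\in\{A,A_2\}$ and $Q\in\{M,M_2\}$. If $S\subseteq P$ and $S'\subseteq Q$ satisfy $e_H(S,S')=0$, then
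\[
|S'|\le(1-|S|/|P|)^2|Q|+O(h).
\]
\end{claim}

\begin{proof}
Put $\Lambda=|P|+h$ and $z(b)=w(P\setminus S,b)/\Lambda$. By (P3) we have $0\le z(b)\le w(P,b)/\Lambda\le1$. Therefore
\[
\sum_{b\in V(S')}(1-z(b))\le\sum_{b\in V(Q)}\Big(1-\frac{w(P,b)}\Lambda\Big)+\frac{w(S,V(S'))}\Lambda.
\]
By (P1) and~\eqref{eq:moments}, the sum on the right is at most $2|Q|-(|P|-2h)(2|Q|-h)/\Lambda=O(h)$. By~\eqref{eq:few} and~\eqref{eq:par}, the last term is at most $4n/(p\xi\Lambda)\le5\sigma^5n\le h$. Since $z(x)z(y)\ge1-(1-z(x))-(1-z(y))$, the second part of~\eqref{eq:moments} now gives
\[
|S'|-O(h)\le\sum_{xy\in Q}z(x)z(y)\le\frac{|P\setminus S|^2}{\Lambda^2}(|Q|+h).\qedhere
\]
\end{proof}

For $S\subseteq A$ and $S'\subseteq M$ of size at most $m/50$, the claim implies
\begin{equation}\label{eq:small}
|S|\le\tfrac23|N_H(S)\cap M_2|+O(h)\qquad\text{and}\qquad|S'|\le\tfrac14|N_H(S')\cap A_2|+O(h).
\end{equation}
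For the first bound, apply it with $(P,Q)=(A,M_2)$ to get $|N_H(S)\cap M_2|\ge(2s-s^2)|M_2|-O(h)$, where $s=|S|/m\le1/50$. For the second, let $y=|N_H(S')\cap A_2|$. We may assume that $y\le4|S'|\le0.08m$. The claim with $(P,Q)=(A_2,M)$ then gives $|S'|\le y^2m/|A_2|^2+O(h)\le y/4+O(h)$.

\medskip\noindent\textbf{Covering the exceptional vertices.}
Start with $Z=\emptyset$. As long as there is a set $Y\subseteq A\setminus Z$ or $Y\subseteq M\setminus Z$ with $|Y|\le m/100$ that has fewer than $|Y|$ neighbours in $(A_2\cup M_2)\setminus Z$ in the graph $H$, add $Y$ to $Z$. At all times
\[
|N_H(Z\cap A)\cap M_2|\le|Z|\qquad\text{and}\qquad|N_H(Z\cap M)\cap A_2|\le|Z|.
\]
So whenever $|Z|\le m/50$, the bounds~\eqref{eq:small} give $|Z|\le(\frac23+\frac14)|Z|+O(h)$, that is, $|Z|=O(h)$. Each step adds at most $m/100$ elements and $h=o(m)$. By induction, the process therefore ends with $|Z|=O(h)$.

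We greedily cover the $O(h)$ vertices of $(Z\cap A)\cup V(Z\cap M)\cup(W\setminus V(M))$ with disjoint triangles, using two rules.
\begin{enumerate}[label=\upshape(\alph*)]
\item An $A$-rich vertex $v$ can be covered using an edge of $\Gamma$ on unused vertices of $N_G(v)\cap(A_1\setminus Z)$.
\item A $B$-rich vertex $v$ can be covered using an unused edge of $M_1\setminus Z$ inside $N_G(v)$.
\end{enumerate}
Both rules can be applied $O(h)$ times, by Lemma~\ref{lem:joined}(i) and (P6).

Let $P\subseteq A\setminus Z$ and $Q\subseteq M\setminus Z$ be the unused vertices and edges. Then $|P|-|Q|=O(h)$. This difference is divisible by $3$, because $|P|+2|Q|$ is. If $|P|>|Q|$, take an unused edge of $M_1\setminus Z$ with two $A$-rich ends and cover each end by rule (a). This lowers $|P|$ by $4$ and $|Q|$ by $1$. If $|P|<|Q|$, take such an edge with two $B$-rich ends and cover each end by rule (b). This lowers $|Q|$ by $3$. By (P6), after $O(h)$ steps we reach
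\[
|P|=|Q|=m-O(h),\qquad P\supseteq A_2\setminus Z,\qquad Q\supseteq M_2\setminus Z.
\]

\medskip\noindent\textbf{Completing the triangles.}
It remains to find a perfect matching in $H[P,Q]$. If there is none, Hall's theorem gives $S\subseteq P$ and $S'\subseteq Q$ with $e_H(S,S')=0$ and $|S|+|S'|>|P|$. Each of $S$ and $S'$ has fewer neighbours in $H[P,Q]$ than elements. By the choice of $Z$, both are therefore larger than $m/100$. Let $s=|S|/m$. Claim~\ref{claim:expand} for $A$ and $M$ gives $|S'|\le(1-s)^2m+O(h)$, so $1-s\ge1/11$. But now
\[
m-O(h)\le|S|+|S'|\le m-s(1-s)m+O(h)\le m-m/1100+O(h),
\]
which contradicts $h=o(m)$.
\end{proof}

\section{Proof of the Packing Theorem and the corollaries}\label{sec:packing}

It is classical that isolated vertices are the main obstruction to large matchings in $G(N,p)$ when $Np$ is large; see, for example,~\cite{Frieze}. We need to know that deleting the triangles creates no new obstruction.

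\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Let $F'$ be obtained from $F$ by deleting the vertices of $T$ disjoint triangles, and suppose that a maximum matching of $F'$ misses $\rho$ vertices. We will show that a.a.s.\ $\rho\le D+1$.

This implies the formula. Indeed, a triangle or edge that meets an independent set $Y$ does so in one vertex and also meets $N(Y)$. So every $(t,q)$-packing has $3t+2q\le N-D$ and $t\le T$, and hence $2(m+2t+q)\le n+m+T-D$. If $\rho\le D+1$, then some packing with $t=T$ has $2(m+2t+q)\ge n+m+T-D-1$. The left side is even, so it is at least $4k$ whenever $4k\le n+m+T-D$.

\medskip\noindent\textbf{Case $np\le n^{1/10}$.}
Let $d=Np$. The expected number of subgraphs with at most seven vertices and more edges than vertices is $O(d^8/N)=o(1)$. So a.a.s.\ the triangles of $F$ are disjoint, and every other vertex has at most one neighbour in their union. Also, a.a.s.\ $T=o(N)$ and $F$ is $h$-joined.

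Call a pair $(Y,S)$ of disjoint sets a \emph{cluster} if $1\le|Y|<2h$, $|S|\le3|Y|$, $N_F(Y)\subseteq S$, and $F[Y\cup S]$ is connected. By Cayley's formula, the expected number of clusters with $|Y|=y$ is at most
\[
\sum_{j=y}^{4y}\binom Nj2^jj^{j-2}p^{j-1}(1-p)^{y(N-j)}\le\sum_{j=y}^{4y}\frac{(2ed)^j}{j^2p}e^{-(1-o(1))dy}\le Ne^{-0.9dy}.
\]
If we also require a cycle in $F[Y\cup S]$, each term gains a factor of at most $j^2p$, and the bound becomes $e^{-0.9dy}$. By Markov's inequality, a.a.s.\ every cluster induces a tree, and the sum of $|Y|$ over all clusters with $|Y|\ge2$ is at most $Ne^{-3d/2}$.

The \emph{pieces} of a set $Y$ in a graph are its intersections $Y_i$ with the components of the subgraph induced by $N[Y]$. These components are the sets $N[Y_i]$. Take an independent set $Y$ attaining $D$. Then $|Y|<2h$ and $D=\sum_i(|Y_i|-|N_F(Y_i)|)$. Each positive term comes from a cluster, and it comes from an isolated vertex if $|Y_i|=1$. Hence $D\le I+Ne^{-3d/2}$. Clearly also $D\ge I$.

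Next, let $Y$ be given by Lemma~\ref{lem:joined}(iii) for $F'$, and let $Y_i$ be its pieces in $F'$. If $F'[Y_i]$ has $\kappa_i$ components, then
\[
\rho-1\le\sum_i\big(\kappa_i-|N_{F'}(Y_i)|\big).
\]
Consider a positive term. Then $|N_{F'}(Y_i)|<|Y_i|$, and so $|N_F(Y_i)|<2|Y_i|$. If $Y_i$ had a neighbour in a triangle $R$ of $F$, then $(Y_i,N_F(Y_i)\cup V(R))$ would be a cluster containing a cycle. Hence $N_F(Y_i)=N_{F'}(Y_i)$. The pair $(Y_i,N_F(Y_i))$ is a cluster, so it induces a tree. A factor-critical tree is a single vertex, so $Y_i$ is independent and $\kappa_i=|Y_i|$. The union of these pieces is an independent set which shows that $D\ge\rho-1$.

\medskip\noindent\textbf{Case $np>n^{1/10}$.}
Let $W$ be the set of vertices in no triangle of $F$, and let $W_v\supseteq W\setminus\{v\}$ be the corresponding set for $F-v$. The edges at $v$ are independent of $W_v$. By Lemma~\ref{lem:free} and Chernoff's inequality, a.a.s.\ $|W|\ge4n^{1-c}$ and every $v$ has at least $n^{1-c}p$ neighbours in $W_v$.

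A.a.s.\ all degrees are at most $2np$. Given such a neighbourhood, the number of edges inside it is binomial with mean at most $2c\log n$. So a.a.s.\ every vertex lies in at most $2\log n$ triangles. Each vertex of $W_v\setminus W$ lies in a triangle with $v$. Thus a.a.s.\ every vertex has at least $n^{1-c}p-4\log n\ge n^{1/20}$ neighbours in $W$. As $W\subseteq V(F')$, both $F$ and $F'$ have minimum degree at least $n^{1/20}$.

Let $j=\lceil3\log n/p\rceil$. By~\eqref{eq:joined}, $F$ is a.a.s.\ $j$-joined. A set of $z\le4j$ vertices spans at most $7z\log n$ edges in expectation. By Chernoff's inequality and a union bound, a.a.s.\ all such sets span at most $49z\log n$ edges. So neither $F$ nor $F'$ has a set $Y$ with $|N(Y)|<|Y|<2j$, since $N[Y]$ would span at least $n^{1/20}|Y|/2$ edges. As $v(F')\ge|W|\ge6j$, parts (i) and (iii) of Lemma~\ref{lem:joined} give $D=I=0$ and $\rho\le1$.
\end{proof}

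For the corollaries we keep the notation $N=n-m$ and $d=Np$, and we put $\lambda=Ne^{-d}$. We use two standard consequences of Chebyshev's inequality. If $d\to\infty$ and $\lambda\to\infty$, then a.a.s.\ $I\sim\lambda$, and hence $D\sim\lambda$. If $d\to\infty$ and $d=o(n^{1/3})$, then a.a.s.\ $T\sim d^3/6$, because the expected number of intersecting pairs of triangles is $O(d^6/N)=o(d^3)$. The competition between triangles and isolated vertices already appears in the lower bound of~\cite{BPSS}.

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
The minimum in~\eqref{eq:main} is at least $k$ if and only if $D\le T+r$. If $r=\Omega(n)$, then in (i) we may assume by monotonicity that $np\le\log n$, and (i) follows because a.a.s.\ $D<2h=o(n)$.

Let $r=o(n)$. Then $np_0\to\infty$, and by monotonicity it suffices to consider $p=p_0+\theta/n$ with $\theta\in\{\eps,-\eps\}$. Since $N=2n/3+O(r)$ and $rp_0\to0$, we have
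\[
d=\log\frac{4n}{6r+\log^3n}+\frac{2\theta}3+o(1)\qquad\text{and}\qquad\lambda\sim e^{-2\theta/3}\Big(r+\frac{\log^3n}6\Big).
\]
If $r\le\log^4n$ then $d\sim\log n$, and otherwise both $d^3$ and $\log^3n$ are $o(r)$. In either case a.a.s.\ $T+r\sim r+\frac16\log^3n$. As a.a.s.\ $D\sim\lambda$, parts (i) and (ii) follow.

For (iii), let $G$ be $K_{m-1,n-m+1}$ together with a Hamilton path on the larger class. In that class no triple spans three edges of $G$, at most $n$ triples span two, and at most $n^2$ span one. By Harris's inequality, the class contains no triangle of $G\cup\Gamma$ with probability at least
\[
(1-p)^n(1-p^2)^{n^2}(1-p^3)^{n^3}=\Omega(1).
\]
In that event $\nu(G\cup\Gamma)\le m-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:window}]
Here $m=n/3$ and $r=0$. For $p=p_0\pm1/n$ we have $Ne^{-3d/2}\to0$, so a.a.s.\ $D=I$. Also, a.a.s.\ all triangles of $G(N,p)$ are disjoint. Theorem~\ref{thm:main} thus gives the statement on this interval. By the previous proof, both probabilities tend to $0$ at its left end and to $1$ at its right end. Both increase with $p$, which covers all other values.
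\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:more}]
Put $g=k-m$, $s=n-3k$, and $d_1=Np_1$, so that $d_1\to\infty$ and $d_1=o(n^{1/3})$. The minimum in~\eqref{eq:main} is at least $k$ if and only if $T\ge g$ and $D\le s+T-g$. By monotonicity there are two values of $d$ to consider.

If $d=(1+\eps)d_1$, then a.a.s.\ $T\ge g$. Moreover $\EE[I]+Ne^{-3d/2}=O(ne^{-d})=o(s+1)$, so a.a.s.\ $D\le s$.

Now let $d=(1-\eps)d_1$. If $d_1=(6g)^{1/3}$, then a.a.s.\ $T<g$. Otherwise $d_1=\log\frac n{s+1}$, so $s=o(n)$ and $\lambda\ge\frac12n^\eps(s+1)^{1-\eps}=\omega(s+\log^3n)$. Hence a.a.s.\ $D>s+T$.
\end{proof}

\section{Proof of the auxiliary lemmas}\label{sec:aux}

\subsection{Triangles from random stars}

\begin{proof}[Proof of Lemma~\ref{lem:stars}]
Let $Y=e_G(\pi(L_1))$, so that $\EE[Y]\ge\binom\ell2g/N$. Condition on one pair of $L_1$ being mapped to an edge. Any other pair has a vertex outside the first pair. Exposing the image of that vertex last shows that the second pair is mapped to an edge with probability at most $\Delta(G)/(N-3)$. Hence
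\[
\theta:=\PP[Y>0]\ge\EE[Y]^2/\EE[Y^2]\ge\mu/s.
\]
For $i\ne j$ and given $\pi(L_i)$, the set $\pi(L_j)$ is uniform among $\binom{N-\ell}\ell=(1-o(1))\binom N\ell$ sets. So it spans an edge with probability at most $(1+o(1))\theta$. The number $X$ of sets spanning an edge therefore satisfies $\EE[X]\ge\mu$ and $\operatorname{Var}[X]\le\EE[X]+o(\EE[X]^2)$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sublinear}]
Let $C=20000$. By~\eqref{eq:joined}, $\Gamma$ is a.a.s.\ $\lceil n/100\rceil$-joined. Before relabelling $V$, use Lemma~\ref{lem:joined}(ii) to choose at least $0.15n$ disjoint stars with five leaves. Lemma~\ref{lem:stars} applies to their leaf sets with
\[
\mu\ge\frac{1.5m}{1+9/32+o(1)}>1.1m.
\]
So a.a.s.\ at least $m$ of the stars have two leaves adjacent in $G$, and each of these gives a triangle.
\end{proof}

\subsection{Repairing a matching}
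We use the standard device of deleting a largest non-expanding set.

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
We may assume that $V(F)=V(M)$. Let $Z$ be a largest set with $|Z|\le2h$ and $|N[Z]|\le8|Z|$. Any set of at least $h$ vertices has a closed neighbourhood of size more than $v(F)-h\ge17h$, so $|Z|<h$. Let $M'$ consist of the edges of $M$ disjoint from $Z$. Then $V(F)\setminus U\subseteq N[Z]$. By the maximality of $Z$, every non-empty $Y\subseteq U$ with $|Y|\le h$ satisfies
\[
|N[Y]\cap U|\ge|N[Y\cup Z]|-|N[Z]|>8|Y|.
\]
Suppose that a maximum matching of $F'=F[U\setminus S]$ misses $\rho\ge2$ vertices. Since $v(F')\ge8h$, Lemma~\ref{lem:joined}(iii) gives $Y$ with $|N_{F'}(Y)|+\rho-1\le|Y|<h$. Then
\[
8|Y|<|Y|+|N_{F'}(Y)|+|S|\le2|Y|+|S|,
\]
and so $\rho-1\le|Y|<|S|/6$.
\end{proof}

\subsection{The vertex weights}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Consider the compact convex set of all $f\in[0,1]^V$ with $\sum_vf(v)=m$. Send $f$ to the function
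\[
a\mapsto\frac1{n-m}\sum_{b\in N^-(a)}(1-f(b)).
\]
Its values lie in $[0,1]$, because $\sum_b(1-f(b))=n-m$. They sum to $m$, because each $b$ lies in exactly $m$ sets $N^-(a)$. Brouwer's theorem gives a fixed point, which satisfies~\eqref{eq:fixed}.

Suppose that $\sum_vf(v)(1-f(v))\le\sigma n$. Replace $G$ by the spanning subgraph formed by the edges $ab$ with $a\in N^+(b)$. Its minimum degree is still at least $m$. Let $A^*=\{v\colon f(v)\ge1/2\}$ and $B^*=V\setminus A^*$. Then
\[
\sum_{v\in A^*}(1-f(v))+\sum_{v\in B^*}f(v)\le2\sigma n.
\]
So $|A^*|=m\pm2\sigma n$, and~\eqref{eq:fixed} gives
\begin{equation}\label{eq:indeg}
|N^-(v)\cap B^*|=f(v)|B^*|\pm4\sigma n\qquad\text{for all }v\in V.
\end{equation}
Summing over $B^*$ shows that $e(B^*)\le6\sigma n^2$. Summing over $A^*$ shows that there are at most $6\sigma n^2$ non-edges between $A^*$ and $B^*$.

Let $A=\{v\colon\deg(v,B^*)\ge2\eta n\}$ and $B=V\setminus A$. By~\eqref{eq:indeg} we have $A\supseteq A^*$. Moreover,
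\[
|A\setminus A^*|\le\frac{2e(B^*)}{2\eta n}\le6\tau^{25}n.
\]
Hence $|A|=m\pm\beta n$, $\Delta(G[B])\le2\eta n$, and every vertex of $A$ has at least $\eta n$ neighbours in $B$. There are at most $(6\sigma+6\tau^{25})n^2\le\beta^2n^2$ non-edges between $A$ and $B$, so at most $\beta n$ vertices of $A$ are atypical.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

\subsection{The range of the probability}
The condition $np\to\infty$ is needed in Theorem~\ref{thm:main}. If $m=1$ and $p=\Theta(1/n)$, then $K_{1,n-1}\cup\Gamma$ a.a.s.\ contains a triangle, while by Corollary~\ref{cor:optimal}(iii) this is not true for every graph of minimum degree one. The upper bound on $p$ cannot be dropped either.

\begin{proposition}
Let $6\mid n$ and $n^2p^3=2\log n+2$. Let $G$ be a perfect matching and let $K$ be any spanning star. With probability bounded away from zero, $K\cup\Gamma$ has a triangle factor and $G\cup\Gamma$ does not.
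\end{proposition}

\begin{proof}
By~\cite{HKMP}, the random graph process on a number of vertices divisible by three a.a.s.\ has a triangle factor as soon as every vertex lies in a triangle. By Janson's inequality, the expected number of vertices of $G(n-3,p)$ in no triangle is at most $e^{-1}+o(1)$. So $G(n-3,p)$ has a triangle factor with probability at least $0.6$.

Let $v$ be the centre of $K$ and fix $x\ne v$. Call $y\notin\{v,x\}$ \emph{good} if $\Gamma-\{v,x,y\}$ has a triangle factor. With probability at least $0.2-o(1)$, at least half of the vertices $y$ are good, and $(G\cup\Gamma)-x$ has at most $n^2p/2+n$ edges and maximum degree at most $2np$. Condition on such an outcome of $\Gamma-x$. By Harris's inequality, $x$ lies in no triangle of $G\cup\Gamma$ with probability at least
\[
(1-p^2)^{n^2p/2+n}(1-p)^{2np}=\frac{1+o(1)}{en}.
\]
The probability that $x$ has no good neighbour in $\Gamma$ is $o(1/n)$.

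Let $E_x$ be the event that $x$ lies in no triangle of $G\cup\Gamma$ and has a good neighbour $y$ in $\Gamma$. We have shown that $\PP[E_x]\ge1/(15n)$. On $E_x$, the graph $K\cup\Gamma$ has a triangle factor using $vxy$, and $G\cup\Gamma$ has none. Also, $E_z$ then fails for all $z\notin\{v,x,y\}$. So at most two of these events occur together, and their union has probability at least $(n-1)/(30n)$.
\end{proof}

For $n^2p^3\ge2\log n+\omega(1)$, the graph $\Gamma$ alone a.a.s.\ has a triangle factor~\cite{HKMP}. So for $np\to\infty$ we leave the extremality of $K_{m,n-m}$ undecided only when $m<n^{1-c}$ and $p$ is within a constant factor of this threshold. We made no attempt to optimise $c$.

\begin{problem}
Determine the supremum of the constants $c$ for which~\eqref{eq:main} holds for all $m$ whenever $np\to\infty$ and $n^2p^3\le c\log n$.
\end{problem}

\subsection{Larger minimum degree}
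For fixed $\alpha\in(1/3,2/3)$ the threshold for a triangle factor has order $1/n$, and our method does not give its leading constant. Graphs with an independent set of size $(1-\alpha)n$ suggest the following question.

\begin{problem}
Let $1/3<\alpha<2/3$ and $\eps>0$, and suppose that $G((1-\alpha)n,p)$ a.a.s.\ has a matching of size $(2/3-\alpha+\eps)n$. Does $G\cup G(n,p)$ a.a.s.\ have a triangle factor whenever $\delta(G)\ge\alpha n$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AKR} S.~Antoniuk, N.~Kam\v cev, and C.~Reiher, \emph{Clique factors in randomly perturbed graphs: the transition points}, arXiv:2410.11003.

\bibitem{AKRT} S.~Antoniuk, N.~Kam\v cev, C.~Reiher, and T.~P.~Tukara, \emph{The complete picture for clique factors in randomly perturbed graphs}, arXiv:2603.22081.

\bibitem{BTW} J.~Balogh, A.~Treglown, and A.~Z.~Wagner, \emph{Tilings in randomly perturbed dense graphs}, Combin. Probab. Comput. 28 (2019), 159--176.

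\bibitem{BFM} T.~Bohman, A.~Frieze, and R.~Martin, \emph{How many random edges make a dense graph Hamiltonian?}, Random Structures Algorithms 22 (2003), 33--42.

\bibitem{BMPP} J.~B\"ottcher, R.~Montgomery, O.~Parczyk, and Y.~Person, \emph{Embedding spanning bounded degree graphs in randomly perturbed graphs}, Mathematika 66 (2020), 422--447.

\bibitem{BPSS} J.~B\"ottcher, O.~Parczyk, A.~Sgueglia, and J.~Skokan, \emph{Triangles in randomly perturbed graphs}, Combin. Probab. Comput. 32 (2023); arXiv:2011.07612.

\bibitem{BPSS2} J.~B\"ottcher, O.~Parczyk, A.~Sgueglia, and J.~Skokan, \emph{Cycle factors in randomly perturbed graphs}, arXiv:2103.06136.

\bibitem{CH} K.~Corr\'adi and A.~Hajnal, \emph{On the maximal number of independent circuits in a graph}, Acta Math. Acad. Sci. Hungar. 14 (1963), 423--439.

\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{Dirac} G.~A.~Dirac, \emph{On the maximal number of independent triangles in graphs}, Abh. Math. Sem. Univ. Hamburg 26 (1963), 78--82.

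\bibitem{ER} A.~Espuny D\'iaz and R.~V.~Razafindravola, \emph{How many random edges make an almost-Dirac graph Hamiltonian?}, Electron. J. Combin. 32 (2025), Paper 4.47.

\bibitem{Frieze} A.~M.~Frieze, \emph{On large matchings and cycles in sparse random graphs}, Discrete Math. 59 (1986), 243--256.

\bibitem{HMT} J.~Han, P.~Morris, and A.~Treglown, \emph{Tilings in randomly perturbed graphs: bridging the gap between Hajnal--Szemer\'edi and Johansson--Kahn--Vu}, Random Structures Algorithms 58 (2021), 480--516.

\bibitem{HKMP} A.~Heckel, M.~Kaufmann, N.~M\"uller, and M.~Pasch, \emph{The hitting time of clique factors}, arXiv:2302.08340.

\bibitem{JLR} S.~Janson, T.~\L uczak, and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{JKV} A.~Johansson, J.~Kahn, and V.~Vu, \emph{Factors in random graphs}, Random Structures Algorithms 33 (2008), 1--28.

\bibitem{Komlos} J.~Koml\'os, \emph{Tiling Tur\'an theorems}, Combinatorica 20 (2000), 203--218.

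\bibitem{MY} G.~Ma and Z.~Yan, \emph{Sharp threshold for Hamilton cycles in randomly perturbed sparse graphs}, arXiv:2605.29553.

\bibitem{McD} C.~McDiarmid, \emph{On the method of bounded differences}, in Surveys in Combinatorics 1989, Cambridge University Press, 148--188.

\end{thebibliography}

\end{document}
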